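# Quasi-condensation requires superfluidity in two-dimensional Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate the zero-momentum peak in the pair momentum distribution of a two-dimensional attractive Fermi gas to its superfluid density. Our inequalities hold in the full many-body problem, at every coupling from BCS to BEC. The peak stays bounded as the system grows unless the superfluid phase-space density $\mathcal D_s$ exceeds a universal constant. If the peak grows with the linear size $L$ faster than $L^{2-\eta}$, then $\mathcal D_s\ge[1-o(1)]/\eta$ for small $\eta$. This proves one side of the Berezinskiĭ-Kosterlitz-Thouless relation $\eta=1/\mathcal D_s$ asymptotically, with the exact coefficient. No assumption is made about vortices, a phase-only action or the pair propagator.

---

A two-dimensional (2D) gas has no condensate at temperature $T>0$ [1]. Berezinskiĭ-Kosterlitz-Thouless (BKT) theory [2,3] predicts instead a superfluid whose pair correlations decay as $r^{-\eta}$, with

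$$\eta=1/\mathcal D_s,\qquad \mathcal D_s\ge4. \tag{1}$$

Here $\mathcal D_s=\pi\hbar^2n_s/(2mk_BT)$ is the phase-space density of superfluid pairs, and $n_s$ is the superfluid density of fermions of mass $m$. The experiments on Fermi gases in Ref. [4] measured a different quantity: a sharp zero-momentum peak $n_B(0)$ in the pair momentum distribution, called a quasi-condensate.

Wu, Anderson, Boyack and Levin [5] described this peak in a $t$-matrix approximation. They found $n_B(0)=e^{\mathcal D_B}-1$, with $\mathcal D_B$ the phase-space density of non-condensed pairs, and placed a crossover at $\mathcal D_B\approx4.6$. That number comes from a one percent tolerance. Their peak is finite at all $T>0$, and they left its relation to BKT superfluidity open.

Later work includes extensions of their criterion [6], the bound $T_c\le T_F/8$ and its refinements [7,8], and quantum Monte Carlo calculations [9]. These take the BKT relations as input. What has been proved from the fermionic Hamiltonian is a power-law bound of McBryan-Spencer type [10,11]. Its exponent is set by the bare hopping energy, so it does not improve when the superfluid density is small.

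In this paper we bound the peak in terms of the superfluid density itself. We obtain a threshold for quasi-condensation that involves no tolerance, Eq. (7), and an asymptotically sharp bound on the exponent, Eq. (9). To our knowledge, no bound of the latter kind has been proved for an interacting quantum gas. The proofs combine a Lee-Yang property [12] with convexity and an entropy estimate.

*Background theory.—* We regularize the contact interaction on a periodic $L\times L$ lattice of unit spacing, as in Ref. [9]:

$$H=\sum_{\mathbf k\sigma}\xi_{\mathbf k}c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}-U\sum_xP_x^\dagger P_x,\qquad P_x=c_{x\downarrow}c_{x\uparrow}.$$

The dispersion $\xi_{\mathbf k}$ includes the chemical potential. It is real and bounded, and has the symmetry of the square. The coupling $U\ge0$ and $\beta=1/k_BT$ are arbitrary, and are held fixed as $L\to\infty$. The peak is

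$$n_B(0)=L^{-2}\sum_{x,y}\langle P_x^\dagger P_y\rangle .$$

Decay as $r^{-\eta}$ with $\eta<2$ corresponds to $n_B(0)\sim L^{2-\eta}$.

To define the superfluid density, let $X_x=P_x^\dagger+P_x$ and $Y_x=i(P_x^\dagger-P_x)$, and introduce a pair source:

$$Z(h)=\mathrm{Tr}\,e^{-\beta H+h\sum_xX_x},\qquad \psi(h)=L^{-2}\partial_h\ln Z .$$

For $h\ge0$ the pair amplitude $\psi$ is increasing and lies in $[0,1]$. Let $\chi_{xy}$ be the second derivative of $\ln Z$ with respect to extra sources coupled to $Y_x$ and $Y_y$. Let $\chi(\mathbf q,h)$ and $S(\mathbf q,h)$ be the Fourier transforms of $\chi_{xy}$ and $\langle Y_xY_y\rangle_h$. Number conservation gives $\chi(0,h)=\psi/h$.

Now give the source a small phase $\theta_x\propto\cos q_0x_1$, where $q_0=2\pi/L$. To second order, $\ln Z$ decreases by $(4\pi)^{-1}\mathcal D_s(h,L)\,q_0^2\sum_x\theta_x^2$, with

$$\mathcal D_s(h,L)=\frac{2\pi h^2}{q_0^2}\big[\chi(0,h)-\chi(q_0\mathbf e_1,h)\big]. \tag{2}$$

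This is the exact phase stiffness, including the reduction due to the normal component. We define $\mathcal D_s$ as its upper limit when $h\to0$ and $L\to\infty$ jointly. For orientation, in spin-wave theory Eq. (2) approaches the usual stiffness from below once the source pins the phase.

We need four properties, all proved in Sec. I of the Supplemental Material. First,

$$\frac{\psi}{h}-\frac{\mathcal D_s(h,L)\,q^2}{2\pi h^2}\le\chi(\mathbf q,h)\le\frac{\psi}{h}. \tag{3}$$

Second, for $h\le1$ and a constant $c_0$ independent of $L$,

$$\chi(\mathbf q,h)\le S(\mathbf q,h),\qquad S(0,h)\le\chi(0,h)+c_0. \tag{4}$$

In particular, $n_B(0)\le S(0,0)\le\chi(0,0)+c_0$. Third, for every real $f$,

$$\big\langle e^{\sum_xf_xY_x}\big\rangle_h\le e^{\frac12S(0,h)\sum_xf_x^2}. \tag{5}$$

Fourth, there are real numbers $t_j>0$ such that

$$Z(h)=Z(0)\prod_j\Big(1+\frac{h^2}{t_j^2}\Big),\qquad \chi(0,0)=\frac2{L^2}\sum_jt_j^{-2}. \tag{6}$$

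*Analysis.—* Our results are the following.

**Theorem 1.** *If $n_B(0)$ is unbounded as $L\to\infty$, then*

$$\mathcal D_s>1/500. \tag{7}$$

**Theorem 2.** *Let $0<\eta<2$ and $\alpha=\eta/(4-\eta)$. Suppose that $n_B(0)/L^{2-\eta}$ is unbounded as $L\to\infty$. Then for every $K>1$,*

$$\mathcal D_s\ge\frac{\sinh u-u}{4A},\qquad u=(1-\alpha)\ln K,\quad A=\int_1^K(t^\alpha-1)\,dt. \tag{8}$$

*Moreover, as $\eta\to0$,*

$$\mathcal D_s\ge\frac1\eta\left[1-\frac{8+o(1)}{\ln(1/\eta)}\right]. \tag{9}$$

*The $o(1)$ term depends only on $\eta$, and not on $U$, $T$ or $\xi_{\mathbf k}$.*

Theorem 1 is proved in Sec. III of the Supplemental Material. We prove Theorem 2 here. The idea is that a stronger source suppresses transverse fluctuations, and the lost entropy forces $\psi$ to grow with $h$. A small stiffness means that many modes are suppressed, so $\psi$ must grow quickly.

We start with the entropy estimate. Take $h_0<h_1$ and a Hermitian operator $B$. Applying the Peierls-Bogoliubov and Golden-Thompson inequalities to $\mathrm{Tr}\exp(-\beta H+h_1\sum_xX_x+B)$ gives

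$$L^2\int_{h_0}^{h_1}[\psi(h)-\psi(h_0)]\,dh\ge\langle B\rangle_{h_0}-\ln\langle e^B\rangle_{h_1}.$$

Fix $\sigma\ge S(0,h_1)$. Choose $B=\frac12\sum_{x,y}g_{x-y}Y_xY_y$, where $g$ has the Fourier transform

$$\hat g(\mathbf q)=\max\{0,\ \sigma^{-1}-\chi(\mathbf q,h_0)^{-1}\}.$$

The $Y_x$ commute with each other. Hence $e^B$ is the average of $e^{\sum f_xY_x}$ over a Gaussian field $f$ with covariance $g$. Equation (5) then gives $\langle e^B\rangle_{h_1}\le\prod_{\mathbf q}(1-\sigma\hat g)^{-1/2}$. Equation (4) gives $\langle B\rangle_{h_0}\ge\frac12\sum_{\mathbf q}\hat g\,\chi$. Therefore

$$\int_{h_0}^{h_1}[\psi(h)-\psi(h_0)]\,dh\ge\frac1{2L^2}\sum_{\mathbf q}\varphi\!\left(\frac{\chi(\mathbf q,h_0)}{\sigma}\right), \tag{10}$$

where $\varphi(y)=y-1-\ln y$ for $y\ge1$ and $\varphi(y)=0$ otherwise. Note that $\varphi$ is nondecreasing.

Next we choose $h_0$. By hypothesis and Eq. (4), $\chi(0,0)/L^{2-\eta}\to\infty$ along some sequence of $L$. Put $h_L=L^{-2/(1+\alpha)}$, so that $h_L^2L^2=L^{\eta-2}$. Since $\psi$ is increasing, Eq. (6) gives

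$$e^{L^2h_L\psi(h_L)}\ge\frac{Z(h_L)}{Z(0)}\ge1+\tfrac12L^2h_L^2\,\chi(0,0)\to\infty .$$

Thus $\psi(h_L)/h_L^\alpha=L^2h_L\psi(h_L)\to\infty$.

Let $h_0$ maximize $\psi(h)/h^\alpha$ over $h\ge h_L$. Write $\psi_0=\psi(h_0)$, $\nu=h_0\psi_0$ and $\chi_0=\psi_0/h_0$. The maximum diverges while $\psi\le1$, so

$$h_0\to0,\qquad\nu\to0,\qquad\nu L^2\to\infty,\qquad\chi_0\to\infty. \tag{11}$$

By maximality,

$$1\le\psi(th_0)/\psi_0\le t^\alpha\qquad(t\ge1). \tag{12}$$

We may assume that $\mathcal D_s$ is finite. Fix any $\mathcal D>\mathcal D_s$ and set $s=\mathcal Dq^2/2\pi\nu$. Apply Eq. (10) with $h_1=Kh_0$ and $\sigma=K^{\alpha-1}\chi_0+c_0$, which is allowed by Eqs. (4) and (12). The left side is at most $\nu A$.

Suppose that $\chi(\mathbf q,h_0)\ge\chi_0\,r(s)$ on a bounded interval of $s$, with $r$ continuous. By Eq. (11), $c_0$ is negligible and the momentum sum becomes an integral with measure $d^2q/(2\pi)^2=\nu\,ds/2\mathcal D$. We obtain

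$$4\mathcal DA\ge\int\varphi\big(K^{1-\alpha}r(s)\big)\,ds. \tag{13}$$

For large $L$, Eq. (3) allows $r=1-s$ on $[0,1]$. The integral then equals $\sinh u-u$. Letting $\mathcal D\downarrow\mathcal D_s$ proves Eq. (8).

The exact coefficient requires a bound that survives at $s>1$. In Sec. II of the Supplemental Material we show that for small $\alpha$ and $K=\alpha^{-1/8}$,

$$\chi(\mathbf q,h_0)\ge\chi_0\,\frac{1-C/K}{1+s}\qquad(0\le s\le K), \tag{14}$$

where $C$ is an absolute constant. This is Bogoliubov's $1/q^2$ inequality with the superfluid density in place of the total density.

Put $y=K^{1-\alpha}(1-C/K)=K-O(1)$. The integral in Eq. (13) becomes

$$(y+1)\ln y-2(y-1)=K\ln K-2K+O(\ln K),$$

while

$$A=\alpha\,(K\ln K-K+1)\,[1+O(\alpha\ln K)].$$

Hence $4\alpha\mathcal D_s\ge1-[1+o(1)]/\ln K$. Since $4\alpha=\eta(1+\alpha)$ and $\ln K=\frac18\ln(1/\alpha)$, this is Eq. (9). ∎

The argument also applies when the thermodynamic limit is taken first. Suppose that $\psi(h)$ has a limit as $L\to\infty$ which is not $O(h^\alpha)$ as $h\to0$. Choose $h_0$ to maximize the limiting $\psi/h^\alpha$ over $h\ge\epsilon$, and send $L\to\infty$ before $\epsilon\to0$. Equation (11) holds, and Eq. (12) holds up to a factor $1+o(1)$ for bounded $t$. Equations (8) and (9) follow with $\mathcal D_s$ replaced by $\limsup_{h\to0}\limsup_{L\to\infty}\mathcal D_s(h,L)$.

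*Comparison with experiment.—* Equation (9) can be written as

$$\eta\ge[1-o(1)]\,\frac{n}{n_s}\,\frac{2T}{T_F},\qquad k_BT_F=\frac{\pi\hbar^2n}{m},$$

where $n$ is the fermion density. An argument based on the bare stiffness [13] cannot produce the factor $n/n_s$. This factor matters most on the BCS side. There $T_c\ll T_F$, and one expects a range of temperatures in which $n_s\ll n$ although $\mathcal D_s\gg1$.

Equation (8) gives explicit numbers at any exponent. For $\eta=1/4$, the choice $K=5$ gives $\mathcal D_s\ge0.56$, whereas Eq. (1) predicts $4$.

Our theorems apply to a homogeneous gas, as in a box trap. There, a peak that diverges with system size implies superfluidity. They do not apply directly to the exponents $0.6<\eta<1.4$ of Ref. [4], which are enlarged by averaging over a harmonic trap [14].

*Conclusions.—* The crossover criterion of Ref. [5] has an exact counterpart. The pair peak can diverge only if the superfluid phase-space density exceeds a universal constant. The rate of divergence is limited by the same density, with the BKT coefficient when $\mathcal D_s$ is large. Both statements hold throughout the BCS-BEC crossover.

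We have not proved that a quasi-condensed phase exists, nor the reverse of Eq. (9). The constant in Eq. (7) is far below the expected value $4$, so we give no better numerical estimate of $T_c$. Equation (9) approaches its limit only logarithmically. Finally, our constants do not depend on the lattice spacing, but the spacing is kept fixed while $L\to\infty$.

---

# Supplemental Material

## I. THE LEE-YANG PROPERTY OF THE PAIR SOURCE

For complex site-dependent sources, define

$$\mathcal Z=\mathrm{Tr}\Big[e^{-\beta H+\sum_x(a_xP_x^\dagger+b_xP_x)}\;e^{\sum_x(a'_xP_x^\dagger+b'_xP_x)}\Big].$$

We show that $\mathcal Z$ is a locally uniform limit of polynomials with no zeros when all variables have positive real part. A Lee-Yang theorem for this model is due to Ref. [12]. We include a proof because we need independent $a$ and $b$, and the equal-time factor.

By the Trotter formula, $\mathcal Z$ is a limit of traces of products of kinetic factors $e^{-\tau H_0}$ and layers

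$$\prod_x\big[(1+aP_x^\dagger)(1+bP_x)+\lambda P_x^\dagger P_x\big],\qquad\lambda\ge0 .$$

Give each site in each layer its own variables $a,b$. The trace is then affine in each variable.

First take $\lambda=0$. In terms of $(c_\uparrow,c_\downarrow^\dagger)$, the trace is a positive constant times $\det(1+M)$. Here $M$ is a product of matrices

$$\begin{pmatrix}e^{-\tau\xi}&0\\0&e^{\tau\xi}\end{pmatrix},\qquad\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix},$$

with $\xi$ real symmetric and $a,b$ diagonal. Consider the form $Q(v)=\mathrm{Re}\,v_1^\dagger v_2$, as in Ref. [15]. The first matrix preserves $Q$. The $b$ factor adds $\sum_x\mathrm{Re}\,b_x|v_{1x}|^2$, and the $a$ factor adds $\sum_x\mathrm{Re}\,a_x|v_{2x}|^2$. So each layer strictly increases $Q$ for $v\ne0$. This excludes $Mv=-v$, and the determinant is nonzero.

Each interaction term is restored by applying $1+\lambda\partial_a\partial_b$, and this preserves the absence of zeros [16]. Indeed, if $p$ has no zeros in the half-planes, then

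$$p(a+z,b+z)=p+z(\partial_a+\partial_b)p+z^2\partial_a\partial_bp$$

has all its roots in $\mathrm{Re}\,z<0$. If $p+\lambda\partial_a\partial_bp$ vanished, there would be two roots with product $-\lambda$. That is impossible for two numbers in the open left half-plane.

By Hurwitz's theorem, $\mathcal Z$ has no zeros in the half-planes. This remains true with some variables fixed on the boundary, unless the restricted function vanishes identically. The polynomials also show that the derivative of $\ln\mathcal Z$ in any one variable has nonnegative real part there. Finally, number conservation makes $\mathcal Z$ invariant under the rotation $(a,a',b,b')\to(e^{i\gamma}a,e^{i\gamma}a',e^{-i\gamma}b,e^{-i\gamma}b')$.

*Product formula.* For uniform $a,b$ and $a'=b'=0$, $\mathcal Z$ depends only on $ab$. Thus $Z(h)$ is even and entire of order at most one, with only imaginary zeros. Hadamard's factorization gives Eq. (6).

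*Signs.* Rotate by $\gamma=-\pi/2$. When the $a$ variables lie in the upper half-plane and the $b$ variables in the lower, we find $\mathrm{Im}\,\partial_{a_x}\ln\mathcal Z\le0\le\mathrm{Im}\,\partial_{b_x}\ln\mathcal Z$. The function $\mathcal Z$ is real at real sources. Starting from $a,b>0$ and $a'=b'=0$, perturb one variable in the allowed imaginary direction. This gives

$$\partial_{a_x}\partial_{a_y}\ln\mathcal Z\le0,\qquad\partial_{b_x}\partial_{b_y}\ln\mathcal Z\le0,\qquad\partial_{a_x}\partial_{b_y}\ln\mathcal Z\ge0, \tag{S1}$$

and likewise for the primed variables. These are the usual negative-dependence inequalities for stable polynomials [17].

A source for $Y_x$ acts as $i\partial_{a_x}-i\partial_{b_x}$, and transposition exchanges $a$ and $b$. At $a=b=h$ we therefore have

$$\chi_{xy}\ge2N_{xy}\ge0,\qquad\langle Y_xY_y\rangle_h\ge0,\qquad N_{xy}\equiv-\partial_{a_x}\partial_{a_y}\ln\mathcal Z. \tag{S2}$$

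By reflection symmetry,

$$\chi(0,h)-\chi(\mathbf q,h)=\sum_x\chi_{0x}(1-\cos q_1x_1\cos q_2x_2).$$

Equation (3) now follows from Eq. (2), together with $1-\cos y\cos y'\le(1-\cos y)+(1-\cos y')$ and $1-\cos jy\le j^2(1-\cos y)$ for integer $j$.

*Gaussian bound.* This follows Ref. [18]. Let $\Phi(f)=\langle e^{\sum f_xY_x}\rangle_h$. It is even, because complex conjugation in the occupation basis fixes the state and reverses $Y$. After the rotation by $-\pi/2$, it corresponds to $a'=b'=f$, with $a$ and $b$ imaginary.

Split a real $f$ into its positive and negative parts, $f=f_+-f_-$. Substitute $f_++zf_-$ into the approximating polynomials, adding $\epsilon>0$ to every variable. All roots in $z$ have $\mathrm{Re}\,z\le0$, so the modulus at $z=-1$ is at most that at $z=1$. In the limit, $\Phi(f)\le\Phi(|f|)$.

The even function $z\mapsto\Phi(z|f|)$ has only imaginary zeros. Its Hadamard product and $\ln(1+y)\le y$ give

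$$\ln\Phi(|f|)\le\tfrac12\sum_{x,y}|f_x||f_y|\langle Y_xY_y\rangle_h .$$

By Eq. (S2) this is at most $\frac12S(0,h)\sum_xf_x^2$, which proves Eq. (5).

*Equal-time and static response.* Let $\mathcal K=\beta H-h\sum_xX_x$. In the eigenbasis of $\mathcal K$, each term of $S$ is the corresponding term of $\chi$ times $\frac y2\coth\frac y2$, where $y$ is the eigenvalue difference. This factor lies between $1$ and $1+y^2/12$ [19]. Hence $\chi\le S$, and

$$S(0,h)\le\chi(0,h)+\frac{\langle[Y,[\mathcal K,Y]]\rangle_h}{12L^2},\qquad Y=\sum_xY_x .$$

The kinetic part of the double commutator is a sum of $L^2$ bounded terms, one for each pair $(\mathbf k\!\uparrow,-\mathbf k\!\downarrow)$. The interaction and source parts each give one bounded term per site. This proves Eq. (4).

*Nonlinear response.* Add the source $zh\sum_x\cos(\mathbf q\cdot x)Y_x$, with $2\mathbf q$ not a reciprocal lattice vector. Call the resulting partition function $Z(h,z)$. It is even in $z$, since $Y\to-Y$ under transposition.

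For complex $|z|<1$, all sources $a_x,b_x$ have positive real part. So $\partial_{a_x}\ln\mathcal Z$ and $\partial_{b_x}\ln\mathcal Z$ are analytic in $z$, have nonnegative real part, and equal $\psi/2$ at $z=0$. By Carathéodory's inequality, their higher Taylor coefficients are at most $\psi$ in modulus. The coefficient of $z^j$ in $L^{-2}\ln Z(h,z)$ is therefore at most $2h\psi/j$ for $j\ge2$. For $|z|\le\frac12$ this gives

$$\left|L^{-2}\ln\frac{Z(h,z)}{Z(h)}-\tfrac14h^2z^2\chi(\mathbf q,h)\right|\le h\psi z^4. \tag{S3}$$

## II. THE $1/q^2$ BOUND WITH THE SUPERFLUID DENSITY

We prove Eq. (14). At a source much stronger than $h_0$, Eq. (3) is accurate for the momenta of interest. Convexity carries that information down to $h_0$.

Let $K=\alpha^{-1/8}$ be large, and put $\vartheta=K^{-2}$ and $\delta=K^{3\alpha}-1=O(K^{-7})$. The case $\mathbf q=0$ is immediate, so fix $\mathbf q$ with $0<s\le K$. Since $\nu\to0$, such momenta are small and Eq. (S3) applies. Below, $C$ denotes absolute constants.

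For $1\le t\le K^3$, define

$$\omega(t)=\frac1{\nu L^2}\ln\frac{Z\big(th_0,\ \vartheta(1+s/t)\big)}{Z(h_0)}-(t-1)-\frac{\vartheta^2}4(t+s).$$

The longitudinal source is $th_0$ and the transverse amplitude is $\vartheta(t+s)h_0$. Both are affine in $t$ and couple to Hermitian operators. Hence $\omega$ is convex.

Put $r_t=\chi(\mathbf q,th_0)/\chi_0$. Equations (12) and (S3) give

$$\omega(t)=E(t)+\frac{\vartheta^2}4(t+s)\big[(t+s)r_t-1\big]+R(t), \tag{S4}$$

where

$$E(t)=\int_1^t\Big[\frac{\psi(t'h_0)}{\psi_0}-1\Big]dt'\in[0,\delta t],\qquad|R(t)|\le2t\vartheta^4(1+s/t)^4 .$$

For large $L$, Eqs. (3) and (12) give

$$\frac1t-\frac s{t^2}\le r_t\le\frac{1+\delta}t .$$

At $t=K^2$, the bracket in Eq. (S4) is at least $-s^2/K^4$, and $|R|\le C\vartheta^2/K^2$. Since $s\le K$,

$$\omega(K^2)\ge-C\vartheta^2(1+s)/K .$$

At $t=K^3$, the bracket is at most $\delta+2s/K^3$. Also $E\le C\vartheta^2$ and $|R|\le C\vartheta^2/K$. Hence

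$$\omega(K^3)\le C\vartheta^2(1+s).$$

Let $\kappa=(K^2-1)/(K^3-K^2)\le2/K$. Convexity implies

$$\omega(1)\ge(1+\kappa)\,\omega(K^2)-\kappa\,\omega(K^3)\ge-C\vartheta^2(1+s)/K .$$

At $t=1$ we have $E=0$ and $|R|\le C\vartheta^2(1+s)/K$. Equation (S4) then gives $(1+s)r_1\ge1-C/K$, which is Eq. (14).

## III. THE THRESHOLD

We prove Theorem 1. By hypothesis, $\chi(0,0)\to\infty$ along a sequence of $L$. Assume that $\mathcal D_s$ is finite, and fix $\mathcal D>\mathcal D_s$.

Put $\phi_j=h^2/(h^2+t_j^2)$. Since uniform sources enter through $ab$, Eq. (6) gives

$$\rho(h)\equiv L^{-2}\sum_j\phi_j^2=h^2\sum_xN_{0x},\qquad\int_0^\infty\frac{\rho(h)}{h^3}\,dh=\frac{\chi(0,0)}4 .$$

Also $\rho\le h\psi/2\le h/2$.

Fix $2<p<3$, and let $h_0$ now maximize $\rho(h)/h^p$ over $h>0$. The maximum must diverge, since the integral does. Therefore $h_0\to0$ and $\rho_0\equiv\rho(h_0)\to0$.

Stationarity at $h_0$ reads $4\sum_j\phi_j^2(1-\phi_j)=p\sum_j\phi_j^2$. Thus some $\phi_j$ exceeds $1/4$, and $\rho_0L^2>1/16$. A square $\Lambda$ of side $\ell=\lfloor1/(6\sqrt{\rho_0})\rfloor$ therefore fits in the torus, and $\ell\sqrt{\rho_0}\to1/6$.

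Use Eqs. (2) and (S2), together with $1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$. For large $L$ they give $h_0^2\sum_xN_{0x}x_1^2\le\pi\mathcal D/8$, and likewise for $x_2$.

Translation by $x$ moves at most a fraction $(|x_1|+|x_2|)/\ell$ of $\Lambda$ out of $\Lambda$. By the Cauchy-Schwarz inequality,

$$\ell^2\rho_0\big[1-\sqrt{18\pi\mathcal D}-o(1)\big]\le h_0^2\sum_{x,y\in\Lambda}N_{xy}\le\frac1{36}. \tag{S5}$$

Let $G_\Lambda(z)$ be $\ln\mathcal Z$ with $a=h_0(1+z)$ on $\Lambda$, $a=h_0$ elsewhere, $b=h_0$ and $a'=b'=0$. If $1+z$ is not on $(-\infty,0]$, a rotation by $-\frac12\arg(1+z)$ puts all of $a$ and $b$ in the right half-plane. So the zeros lie at $z=-1/\mu_i$ with $\mu_i>0$. Hadamard's factorization gives, for $z\ge0$,

$$G'_\Lambda(0)-G'_\Lambda(z)=\sum_i\frac{z\mu_i^2}{1+z\mu_i}\ge\frac z{1+z/6}\sum_i\mu_i^2. \tag{S6}$$

Here $\sum_i\mu_i^2=-G''_\Lambda(0)$ is the middle expression in Eq. (S5), which also shows that $\mu_i\le1/6$.

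Let $G(z)$ be the same function with $\Lambda$ replaced by the whole torus. By Eq. (6) and the choice of $h_0$,

$$-L^{-2}G''(z)=\frac{\rho(h_0\sqrt{1+z})}{(1+z)^2}\le\rho_0(1+z)^{p/2-2}. \tag{S7}$$

By Eq. (S1), raising $a$ outside $\Lambda$ can only lower $\partial_{a_x}\ln\mathcal Z$ inside it. Hence $L^{-2}G'(z)\le\ell^{-2}G'_\Lambda(z)$, with equality at $z=0$.

Combine this with Eqs. (S5)–(S7) at $z=8$. Letting $L\to\infty$ and then $p\downarrow2$, we find

$$\tfrac{24}7\big(1-\sqrt{18\pi\mathcal D}\big)\le\ln9 .$$

Thus $\mathcal D\ge0.0022$ for every $\mathcal D>\mathcal D_s$, which proves Eq. (7). ∎

## IV. COMMENTS ON OTHER THEORETICAL APPROACHES

The closest rigorous results for this Hamiltonian are those of Ref. [11]. They use a complex gauge rotation and bound the hopping term by its norm. They give pointwise decay and allow more general interactions, but do not involve the superfluid density.

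Relations between the infrared propagator and $n_s$ go back to Josephson, and were applied to finite 2D gases by Holzmann *et al.* [20]. Those derivations use hydrodynamic or diagrammatic arguments. Equation (14) is a proved one-sided version.

Two further ideas come from the theory of magnets. Lebowitz and Penrose [21] used transverse fluctuations to force a divergent longitudinal susceptibility in classical ferromagnets. Equation (10) plays that role here. The passage from zero-field correlations to $\psi(h)$ is in the spirit of Griffiths [22].

Much sharper results are known for the classical Villain and XY models [23]. For the quantum XY model, a dichotomy between exponential and power-law decay has been proved [24]. Those results rely on representations specific to the spin models, and do not cover the Fermi gas.
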